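\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb}

\theoremstyle{plain}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Self-similar finite $p$-groups]{An elementary bound for the order of self-similar finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{finite $p$-groups, self-similarity, rank, exponent, maximal class}

\begin{abstract}
Babai, Fathalikhani, Fern\'andez-Alcober and Vannacci used the theory of powerful $p$-groups to show that only finitely many finite $p$-groups of each rank act faithfully and self-similarly on the $p$-adic tree.
We give a short proof of this theorem from first principles.
It treats all primes alike, and shows that such a group of rank $r$ has exponent at most $p^{r+\lceil\log_p r\rceil+1}$.
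We also shorten the proof of the same authors' description of the self-similar $p$-groups of maximal class.
\end{abstract}

\maketitle

\section{Introduction}

Many of the best known groups acting on rooted trees, such as the infinite torsion groups of Grigorchuk and of Gupta and Sidki, are \emph{self-similar\/}: they contain all the sections of their elements (see \cite{nek}).
It is natural to ask what this property says about the abstract structure of a group.
We consider the case of a finite $p$-group, which we call self-similar if it is isomorphic to a self-similar group of automorphisms of the $p$-adic tree.

\v{S}uni\'c \cite{sun} asked which finite $p$-groups are self-similar, and found those for which the stabilizer of the first level can be chosen abelian.
Dantas and de Melo \cite{dan-mel} later showed that a self-similar finite $p$-group has exponent at most $p^n$ whenever the solutions of $x^{p^n}=1$ form a non-trivial subgroup.
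Without any such hypothesis, Babai, Fathalikhani, Fern\'andez-Alcober and Vannacci \cite[Theorem A]{BFFV} proved that the order is bounded in terms of $p$ and the rank.
Our main purpose is to give a simpler proof of their theorem, in the following explicit form.

\begin{thmA}
Suppose that a finite $p$-group $G$ of rank $r\ge 1$ is self-similar, and put $c=\lceil\log_p r\rceil$.
Then
\[
\exp G\le p^{r+c+1}
\qquad\text{and}\qquad
|G|\le p^{r(r+1)(r+c+1)}.
\]
\end{thmA}

The proof in \cite{BFFV}, which is the only earlier one that we know, passes to a powerful normal subgroup $N$ of bounded index.
It then uses the existence of bases in powerful groups, the description of their power subgroups, and the equality $|\Omega_1(N)|=|N:N^p|$, with an adjustment for $p=2$.
The goal is to show that, if $G$ is too large, then some non-trivial subgroup $\Omega_1(N^{p^k})$ is invariant under the virtual endomorphism attached to the action.

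We keep from \cite{BFFV} the idea of looking for an invariant subgroup among high powers of order $p$, but we need none of these tools.
The point is to use the subgroups generated by the elements of order $p$ that \emph{are\/} $p^k$th powers in $G$, rather than products of such powers.
Self-similarity forces these subgroups to decrease strictly with $k$ until they become trivial, and a short induction shows that they have order at most $p^r$ once $k>c$.

The second main result of \cite{BFFV} is independent of the first, and we give a shorter proof of it too.

\begin{thmB}
The self-similar $p$-groups of maximal class are precisely the $p$-groups of maximal class that split over an elementary abelian subgroup of index $p$.
The largest order of such a group is $p^{p+1}$.
\end{thmB}

Like the original proof, ours uses Blackburn's classical theorem on two-step centralizers.
However, it does not need the description of the subgroups containing a uniform element, the structure of the maximal subgroups, or the power structure of groups of maximal class.

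\vspace{10pt}

\noindent
\textit{Notation.\/}
The \emph{rank\/} of a finite group is the least $r$ such that every subgroup can be generated by $r$ elements; it does not increase on passing to a quotient.
For a finite $p$-group $G$, we write $\exp G$ for the exponent, $\Omega_1(G)=\langle g\in G\mid g^p=1\rangle$, and $G^{p^k}=\langle g^{p^k}\mid g\in G\rangle$.

\section{Preliminaries}

Fix an alphabet $X$ with $p$ letters.
The $p$-adic tree has the finite words over $X$ as vertices, each word $u$ being joined to $ux$ for all $x\in X$, and it is rooted at the empty word.
An automorphism $g$ has a \emph{section\/} $g_u$ at each vertex $u$, namely the automorphism satisfying $g(uv)=g(u)g_u(v)$ for all words $v$.
Note that $(gh)_u=g_{h(u)}h_u$.

A homomorphism $\phi:H\rightarrow G$ defined on a subgroup $H$ of finite index in $G$ is called a \emph{virtual endomorphism\/}.
It is \emph{simple\/} if
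\[
N\trianglelefteq G,\quad N\le H,\quad \phi(N)\le N
\qquad\Longrightarrow\qquad N=1.
\]
Trees enter our arguments only through the following standard criterion (see \cite[Propositions 2.5.10 and 2.7.5]{nek}).

\begin{lem}
\label{virtual}
A non-trivial finite $p$-group $G$ is self-similar if and only if it has a simple virtual endomorphism $\phi:H\rightarrow G$ with $|G:H|=p$.
\end{lem}

Theorem A needs only the `only if' part, whose proof we recall.
By induction on the length of words, a group which fixes every letter and is closed under taking sections at letters is trivial.
Thus $G$ acts non-trivially on $X$, and so it acts as a transitive group of order $p$.
Let $H$ be the kernel of this action, fix $x\in X$, and put $\phi(h)=h_x$ for $h\in H$.
Suppose that $N\le H$ is normal in $G$ and $\phi(N)\le N$.
Then $h_{g(x)}=g_x\,\phi(g^{-1}hg)\,(g_x)^{-1}\in N$ for all $h\in N$ and $g\in G$, and so $N=1$ by the initial observation.

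\section{Groups of bounded rank}

For a finite $p$-group $G$ and an integer $k\ge 0$, define
\[
W_k(G)=\langle\, g^{p^k} \mid g\in G,\ g^{p^{k+1}}=1 \,\rangle.
\]
These subgroups are normal in $G$, and $W_{k+1}(G)\le W_k(G)$.
Any homomorphism $A\rightarrow B$ of finite $p$-groups maps $W_k(A)$ into $W_k(B)$.
Also, $W_k(G)=1$ if and only if $G$ has no elements of order $p^{k+1}$, that is, if and only if $\exp G\le p^k$.

Self-similarity is used only in our first lemma.

\begin{lem}
\label{strict}
Let $G$ be a self-similar finite $p$-group.
If $W_k(G)\ne 1$, then $W_{k+1}(G)$ is a proper subgroup of $W_k(G)$.
\end{lem}

\begin{proof}
Take $\phi:H\rightarrow G$ as in Lemma \ref{virtual}.
Since $H$ contains the $p$th power of every element of $G$, we have $W_{k+1}(G)\le W_k(H)$, and therefore $\phi(W_{k+1}(G))\le W_k(G)$.
If $W_{k+1}(G)=W_k(G)$, then this subgroup is trivial, because $\phi$ is simple.
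\end{proof}

The next lemma takes the place of the theory of powerful groups.
For odd $p$ it could also be deduced from Alperin's theorem on centralizers of abelian normal subgroups \cite{alp}, but a direct argument works for every prime.

\begin{lem}
\label{elementary}
Let $G$ be a finite $p$-group of rank at most $p^c$, where $c\ge 0$ is an integer.
Then $W_{c+1}(G)$ is elementary abelian.
\end{lem}

\begin{proof}
We use induction on $|G|$, and may assume that $G\ne 1$.
Put $W=W_{c+1}(G)$, and choose a central subgroup $Z$ of $G$ of order $p$.
By induction, $WZ/Z\le W_{c+1}(G/Z)$ is elementary abelian, so it is a vector space over $\mathbb{F}_p$ of dimension at most $p^c$.
Any $g\in G$ acts on this space by conjugation as a linear map $\alpha$ of $p$-power order.
Then $\alpha-1$ is nilpotent, whence $\alpha^{p^c}-1=(\alpha-1)^{p^c}=0$.
Thus for every $w\in W$ we have $[w,g^{p^c}]\in Z$, and consequently
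\[
[w,g^{p^{c+1}}]=[w,g^{p^c}]^p=1.
\]
So all $p^{c+1}$th powers centralize $W$.
Since $W$ is generated by $p^{c+1}$th powers of order at most $p$, it is elementary abelian.
\end{proof}

To pass from the exponent to the order, we recall a classical argument.

\begin{lem}
\label{order}
A finite $p$-group $G$ of rank $r$ and exponent $e$ has order at most $e^{r(r+1)}$.
\end{lem}

\begin{proof}
Let $A$ be maximal among the abelian normal subgroups of $G$.
Then $C_G(A)=A$: otherwise $C_G(A)/A$ contains a central subgroup of $G/A$ of order $p$, whose preimage is a larger abelian normal subgroup.
Hence $G/A$ embeds in $\Aut A$.
Since $A$ can be generated by $r$ elements, we have $|A|\le e^r$ and $|\Aut A|\le |A|^r$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{elementary}, $W_{c+1}(G)$ is elementary abelian, so its order is at most $p^r$.
By Lemma \ref{strict}, the series
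\[
W_{c+1}(G)\ge W_{c+2}(G)\ge \cdots
\]
decreases strictly until it reaches $1$.
Hence $W_{r+c+1}(G)=1$, which means that $\exp G\le p^{r+c+1}$.
Now apply Lemma \ref{order}.
\end{proof}

Lemma \ref{order} was chosen for its simplicity, and a better numerical bound is available if one is willing to use powerful groups in this last step.
Put $\lambda=\lceil\log_2 r\rceil$.
By \cite[Theorem 2.13 and Corollary 2.8]{DDSMS}, a finite $p$-group of rank $r$ has a subgroup of index at most $p^{r(\lambda+1)}$ which is a product of $r$ cyclic subgroups.
Our bound for the exponent then gives $|G|\le p^{r(r+2\lambda+2)}$ in Theorem~A.

\section{Groups of maximal class}

We now turn to Theorem B.
Throughout this section, $G$ is a group of order $p^n\ge p^2$ and class $n-1$, and $G_i=\gamma_i(G)$ for $i\ge 2$.
We use the following basic facts (see \cite[Chapter III, Section 14]{hup}).
For $2\le i\le n$, the subgroup $G_i$ is the only normal subgroup of $G$ of index $p^i$.
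If $n\ge 3$, then $G_2=\Phi(G)$, and $G_{n-1}=Z(G)$ is the only minimal normal subgroup of $G$.

The \emph{two-step centralizers\/} of $G$ are the proper subgroups
\[
C_i=C_G(G_i/G_{i+2}),\qquad 2\le i\le n-2.
\]
The one deeper result that we need is due to Blackburn \cite{bla} (see also \cite[Hauptsatz III.14.6]{hup}): \emph{we have $C_i=C_2$ whenever $2\le i\le n-3$.}

The first step of the next proof is the argument of \cite[Proposition 4.3]{BFFV}.
The other two steps streamline the use of centres in \cite[Theorem 4.5]{BFFV}.

\begin{pro}
\label{abelian}
If $\phi:H\rightarrow G$ is a simple virtual endomorphism and $|G:H|=p$, then $H$ is abelian.
\end{pro}

\begin{proof}
Suppose that $H'\ne 1$, so that $n\ge 4$.
Put $K=\phi(H)$ and $Z=Z(G)$, and note that $Z\le H$.
Simplicity of $\phi$, applied to $H$, $H'$ and $Z$, gives
\begin{equation}
\label{three}
K\not\le H,\qquad K'\not\le H',\qquad \phi(Z)\not\le Z.
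\end{equation}

First we show that $H=C_2$.
Since $|K|\le |H|$, there is a maximal subgroup $M$ of $G$ containing $K$.
As $M/G_2$ is cyclic, $K'\le M'=[M,G_2]\le G_3$.
By (\ref{three}), the normal subgroup $H'$ does not contain $G_3$.
Hence $[H,G_2]\le H'\le G_4$, and so $H=C_2$.

Next we show that $H=C_{n-2}$.
If $Z(H)=Z$, then $\ker\phi\cap Z(H)=1$ by (\ref{three}), and so $\phi$ is injective.
Then $K$ is maximal in $G$, and $\phi(Z)=Z(K)$ is a normal subgroup of $G$ of order $p$.
Thus $\phi(Z)=Z$, contrary to (\ref{three}).
It follows that $Z(H)$ contains $G_{n-2}$, and so $H=C_{n-2}$.

By Blackburn's theorem, all the $C_i$ are now equal to $H$.
Consequently
\begin{equation}
\label{commute}
[x,s]\ne 1
\qquad
\text{for all $x\in H\smallsetminus Z$ and $s\in G\smallsetminus H$.}
\end{equation}
Indeed, if $x\notin G_2$ then $x$ and $s$ generate $G$, while if $x\in G_i\smallsetminus G_{i+1}$ with $2\le i\le n-2$ then $C_G(x)\le C_i=H$.
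Choose $w\in\phi(Z)\smallsetminus Z$.
Since $w$ centralizes $K$ and $K\not\le H$, we get $w\notin H$ from (\ref{commute}).
Using (\ref{commute}) again, this time with $s=w$, we obtain $K\cap H\le Z$.
As $K/(K\cap H)$ is cyclic, $K$ is abelian, and this contradicts (\ref{three}).
\end{proof}

Once $H$ is known to be abelian, the characterization in Theorem B follows from \cite{sun}.
We include the part of \v{S}uni\'c's argument that is required.

\begin{proof}[Proof of Theorem B]
Suppose that $G$ is self-similar, take $\phi:H\rightarrow G$ as in Lemma \ref{virtual}, and put $K=\phi(H)$.
By Proposition \ref{abelian}, both $H$ and $K$ are abelian.
Since $\phi(\Omega_1(H))\not\le\Omega_1(H)$, there is an element $s\in K\smallsetminus H$ of order $p$.
Hence $G$ splits over $H$, and $K=\langle s\rangle(K\cap H)$.
It follows that
\[
\phi(H^p)=K^p=(K\cap H)^p\le H^p.
\]
Thus $H^p=1$, and $H$ is elementary abelian.

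Conversely, let $G=\langle s\rangle\ltimes H$, with $s$ of order $p$ and $H$ elementary abelian.
Exactly one minimal normal subgroup $Z$ of $G$ lies in $H$, namely $Z(G)$ if $n\ge 3$, and $H$ itself if $n=2$.
By linear algebra, there is a homomorphism $\phi:H\rightarrow\langle s\rangle$ with $\phi(Z)=\langle s\rangle$.
Every non-trivial normal subgroup of $G$ inside $H$ contains $Z$, so its image is not contained in $H$.
Hence $\phi$ is simple and $G$ is self-similar.

Finally, in this situation let $\alpha$ be the linear map induced by $s$ on $H$.
For $i\ge 1$, the subgroup $G_{i+1}$ is the image of $(\alpha-1)^i$.
Since $(\alpha-1)^p=\alpha^p-1=0$, the class of $G$ is at most $p$, and $|G|\le p^{p+1}$.
Equality holds for $C_p\wr C_p$, which has class $p$ and splits over its elementary abelian base group.
\end{proof}

\end{document}
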